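# Neutrinos from WIMP annihilations: separating solar opacity from flavor conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the three-flavor transport of neutrinos from WIMP annihilations in the Sun to a collisionless oscillation problem. Absorption, neutral currents, the tau mass and all orders of tau regeneration are collected in an effective source, which we give as an explicit series. We prove an error bound that does not depend on the WIMP mass. Above 50 GeV, the error is less than 2% of the injected energy-weighted flux, and less than 0.04% after one correction term. We also derive upper and lower bounds on the muon neutrino yield that hold for every oscillation Hamiltonian. Under a stated condition, the upper bound is optimal and is fixed by the yields without oscillations.

## 1 Introduction

If dark matter consists of Weakly Interacting Massive Particles (WIMPs), then some of it is captured by the Sun and annihilates near the center. The resulting neutrinos oscillate and interact on their way out. Blennow, Edsjö and Ohlsson [1, 2] simulated both effects event by event. They found that oscillations enhance or suppress the muon neutrino yield depending on the annihilation channel, with an enhancement of about four for $\tau^+\tau^-$. The corresponding density matrix equation is solved numerically in Refs. [3–5], and current searches [6] rely on such calculations.

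Analytic results are more limited. Ref. [7] treats three flavors without interactions, which restricts it to energies below about 10 GeV. Absorption with two flavors is treated in Ref. [8] and in an appendix of Ref. [3]. The closest earlier work is that of Bell and Petraki [9], who proposed treating interactions in the core separately from the Mikheyev–Smirnov–Wolfenstein (MSW) conversion further out. They set $\theta_{13}=0$, assumed equal $\nu_\mu$ and $\nu_\tau$ fluxes, dropped the tau mass and the secondary $\nu_e$ and $\nu_\mu$, and kept regeneration to first order. They did not prove an error bound.

We remove all of these approximations and prove a bound that is uniform in the WIMP mass $m_\chi$. We then determine how far oscillations of any kind can change the signal, extending the collisionless unitarity bounds of Ref. [10] to an opaque medium. The example of Ref. [1], with 250 GeV WIMPs annihilating into $\tau^+\tau^-$, serves as an illustration. We present the results at the solar surface, at 1 AU, and at the detector. The proofs are in the appendices.

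## 2 Neutrino production

Let $y$ denote the energy $E$ together with the label $\nu$ or $\bar\nu$, so that $\int dy$ includes a sum over this label. Interactions never raise the energy, and we may therefore restrict to $E_0\le E\le m_\chi$ for any threshold $E_0>0$. The yield at the center of the Sun is
$$\rho_{\rm in}(y)=\mathrm{diag}(f_e,f_\mu,f_\tau),$$
with arbitrary non-negative integrable spectra. A line is included by adding a point mass to the energy measure. For $\tau^+\tau^-$, we have $f_\tau\ge f_\mu=f_e$.

We fix a positive weight $a(E)$ such that $a(E)/E$ is non-decreasing. The choices $a=E$ and $a=E^2$ are the usual proxies for contained and through-going events. With $\|\cdot\|_1$ denoting the trace norm, we write
$$\|X\|_a=\int a\,\|X(y)\|_1\,dy,\qquad \langle A,X\rangle=\int \mathrm{Tr}[A(y)X(y)]\,dy .$$
An observable is called *admissible* if $0\le A(y)\le a(E)\,\mathbb 1$. This covers any flavor and any set of energy bins.

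## 3 Neutrino interactions and oscillations

The density matrix at radius $r\le R=R_\odot$ obeys [3]
$$\partial_r\rho=-i[H,\rho]+\mathcal C\rho,\tag{1}$$
$$\mathcal C\rho=-\Gamma\rho+\tfrac12\delta\Gamma\{Q_\tau,\rho\}+\mathcal N\rho+Q_\tau\,\mathcal T\rho_{\tau\tau}+(\mathbb 1-Q_\tau)\,\mathcal L\rho_{\tau\tau}.$$
Here $Q_\alpha$ projects on flavor $\alpha$. The total interaction rate of $\nu_e$ and $\nu_\mu$ is $\Gamma=\Gamma_{NC}+\Gamma_\tau+\delta\Gamma$, where $\Gamma_\tau$ is the charged-current rate of $\nu_\tau$ and $\delta\Gamma\ge0$ is its deficit due to the tau mass.

The integral operators $\mathcal N$, $\mathcal T$ and $\mathcal L$ describe neutral-current scattering, regenerated $\nu_\tau$, and secondary $\bar\nu_e$ and $\bar\nu_\mu$, together with the conjugate processes. Their kernels $K_N$, $K_T$ and $K_L$ for $y\to y'$ are non-negative and vanish for $E'>E$. Beyond this, we only use particle counting and energy conservation:
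$$\int K_N\,dy'\le\Gamma_{NC},\quad \int(K_T+K_L)\,dy'\le(1+B)\Gamma_\tau,\quad \int E'(K_T+2K_L)\,dy'\le E\,\Gamma_\tau .\tag{2}$$
Here $B=0.18$ is the tau branching ratio into each light lepton. The cross-sections need not obey any scaling law.

For neutrinos, the Hamiltonian is
$$H=\frac{M^2}{2E}+VQ_e,\qquad M^2=U\,\mathrm{diag}(m_i^2)\,U^\dagger,\qquad V=\sqrt2G_FN_e(r).$$
For antineutrinos, $M^2$ is conjugated and $V$ changes sign. We denote the exact collisionless evolution matrix from the center by $S(r,y)$.

Let $H_0$ be $H$ with its $e\mu$ and $e\tau$ entries and their conjugates set to zero. Let $S_0$ be the corresponding evolution matrix, and let $\rho_0$ solve Eq. (1) with $H_0$ in place of $H$. We define the **effective source** as
$$\rho_{\rm eff}=S_0(R)^\dagger\,\rho_0(R)\,S_0(R).\tag{3}$$
The matrix $\rho_0$ stays block diagonal, with one $\nu_e$ entry and one $\mu\tau$ block. The potential $V$ therefore drops out of $\rho_{\rm eff}$. Only the $\mu\tau$ block of $M^2$ enters, and we denote its eigenvalue splitting and mixing angle by $\Delta_{\rm eff}$ and $\theta_{\rm eff}$. For $\Delta m_{21}^2\to0$, these are $\cos^2\theta_{13}\,|\Delta m_{31}^2|$ and $\theta_{23}$.

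## 4 Results at the solar surface

Let $n$ be the nucleon density and $Y_e=N_e/n$. We assume that $\Gamma\le\sigma_0\,nE$ and that $V$ is positive, absolutely continuous and non-increasing. We introduce
$$\Delta=m_{\max}^2-m_{\min}^2,\qquad s=\frac{\sqrt{|M^2_{\mu e}|^2+|M^2_{\tau e}|^2}}{\Delta},\qquad \ell=\sup_r\,V(r)\int_0^r\frac{dr'}{V(r')},$$
$$\kappa=\frac{\sigma_0\Delta R}{2\sqrt2\,G_F},\qquad q=2s+\frac{s^2\Delta\,\ell}{2E_0},\qquad x_0(r)=\frac{2E_0V(r)}{\Delta}.$$
We set $\xi=1+q$ where $x_0\le1+q$, and $\xi=qx_0/(x_0-1)$ elsewhere. Finally,
$$\gamma(r)=\frac{(2+B)\,\kappa\,\xi(r)}{R\,Y_e(r)},\qquad \varepsilon=\int_0^R\gamma\,dr,\qquad \Phi(r)=\|\rho_0(r)\|_a .\tag{4}$$
The weighted flux $\Phi$ is non-increasing.

**Theorem 1.** *For every source and every admissible $A$,*
$$\bigl|\langle A,\ \rho(R)-S(R)\,\rho_{\rm eff}\,S(R)^\dagger\rangle\bigr|\le\int_0^R\gamma\,\Phi\,dr\le\varepsilon\,\Phi(0).\tag{5}$$
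*Moreover, $S\rho_{\rm eff}S^\dagger$ is the first term of a convergent series for $\rho(R)$. After $p$ terms, the error is at most $2^{p-1}\varepsilon^p\,\Phi(0)/p!$.*

Neither $m_\chi$ nor the total optical depth appears in $\varepsilon$. The interaction rate is proportional to $nE$, while the mixing of $\nu_e$ in dense matter is proportional to $\Delta/(N_eE)$. Both the energy and the density cancel in the product.

To evaluate $\varepsilon$, we use the following rounded inputs, which cover both mass orderings [2, 11, 12]:
$$\sigma_0=0.9\cdot10^{-38}\ \mathrm{cm^2/GeV},\quad \Delta\le2.55\cdot10^{-3}\ \mathrm{eV^2},\quad s\le0.15,\quad \ell\le R/8 .$$
They give $\kappa\le6.31\cdot10^{-3}$ and $q\le0.30+12.7\ \mathrm{GeV}/E_0$. For $E_0=50$ GeV, we have $q\le0.56$ and $x_0\ge2.99\,N_e/(N_A\,\mathrm{cm^{-3}})$. Rounded lower bounds on $N_e$ and $Y_e$ in the Standard Solar Model [11] then give the following table.

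| $r/R$ | $N_e/(N_A\,\mathrm{cm^{-3}})$ | $Y_e$ | $\xi$ | contribution to $\varepsilon$ |
|---|---|---|---|---|
| 0 to 1/4 | $\ge15$ | $\ge2/3$ | $\le0.58$ | $\le0.0030$ |
| 1/4 to 1/2 | $\ge1$ | $\ge0.84$ | $\le0.85$ | $\le0.0035$ |
| 1/2 to 1 | $>0$ | $\ge0.84$ | $\le1.56$ | $\le0.0128$ |

Thus, $\varepsilon<0.02$ for every WIMP mass, and the error after one correction term is below $4\cdot10^{-4}\,\Phi(0)$. For $E_0=10$ GeV, the same arithmetic gives $\varepsilon<0.042$.

For heavy WIMPs, the middle expression in Eq. (5) is the more useful one. For $E_0=50$ GeV, it is at most $0.003\,\bar\Phi+0.017\,\Phi(R/4)$, where $\bar\Phi$ is the average of $\Phi$ over $r<R/4$. The larger coefficient thus multiplies a flux that has already been attenuated by the core.

We next give the effective source explicitly. Suppose that the proton and neutron densities are polynomials in $u=e^{-r/r_0}$ without constant terms. Any continuous profile on $[0,R]$ is a uniform limit of such polynomials. Let $\sigma_p$ and $\sigma_n$ be the largest total cross-sections on protons and neutrons in the energy range, and define
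$$\lambda=\sigma_pn_p+\sigma_nn_n,\qquad \zeta=\int_0^R\lambda\,dr,\qquad \lambda+\mathcal C=\sum_{j\ge1}u^j\mathcal J_j .$$
The kernels $\mathcal J_j(y',y)$ are independent of $r$ and include a term proportional to $\delta(y'-y)$.

Let $|+\rangle$ and $|-\rangle$ be the upper and lower eigenvectors of the $\mu\tau$ block of $H_0$. In the basis $(e,+,-)$, let $\Pi_0$ keep the diagonal part of a matrix, $\Pi_1$ its $+-$ entry, and $\Pi_{-1}$ its $-+$ entry.

**Theorem 2.** *The effective source is $\rho_{\rm eff}=e^{-\zeta}\sum_{N\ge0}\rho^{(N)}$, where $\rho^{(0)}=\rho_{\rm in}$ and*
$$\rho^{(N)}(y_N)=\sum_{j_1,\dots,j_N}\ \sum_{\eta_0,\dots,\eta_N=0,\pm1}\int dy_0\cdots dy_{N-1}\ I(z_1,\dots,z_N)\ \Pi_{\eta_N}\mathcal J_{j_N}(y_N,y_{N-1})\cdots\Pi_{\eta_1}\mathcal J_{j_1}(y_1,y_0)\,\Pi_{\eta_0}\rho_{\rm in}(y_0),\tag{6}$$
$$z_k=\frac{j_k+\dots+j_N}{r_0}+\frac{i\Delta_{\rm eff}}2\left(\frac{\eta_{k-1}}{E(y_{k-1})}-\frac{\eta_N}{E(y_N)}\right).$$
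*Here $I$ is $(-1)^N$ times the divided difference of $e^{-Rz}$ at the points $0,z_1,\dots,z_N$. Stopping at $N=N_0$ gives an error of at most*
$$\Phi(0)\,e^{-\zeta}\sum_{N>N_0}\frac{\zeta^N}{N!}$$
*in the norm $\|\cdot\|_a$. If the profile extends to $r=\infty$, then one may set $I=1/(z_1\cdots z_N)$ and $\zeta=\int_0^\infty\lambda\,dr$. This adds an error of at most $2\Phi(0)\int_R^\infty\lambda\,dr$.*

In the last form, oscillations enter only through rational factors. Each factor contains one intermediate energy, so the integrals can be done one at a time. No radial layers and no rapidly varying phases remain in $\rho_{\rm eff}$.

As an illustration, take $n=n_c(2u-u^2)$ with $n_c=150\,N_A\,\mathrm{cm^{-3}}$ and $r_0=0.095R$. This profile has a flat core and the usual outer scale height. For $m_\chi=250$ GeV, we find $\zeta<2.1$. The truncation error at $N_0=8$ is then below $4\cdot10^{-4}\,\Phi(0)$, and the error from letting $R\to\infty$ is below $2\cdot10^{-4}\,\Phi(0)$.

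To first order in the opacity, regeneration from an injected $\nu_\tau$ is proportional to its survival probability averaged over the column. Integrating the two-flavor probability against $2u-u^2$ gives
$$\overline P_{\tau\tau}=1-\frac{\sin^22\theta_{\rm eff}}2\left[1-\frac4{(1+\Omega^2)(4+\Omega^2)}\right],\qquad \Omega=\frac{\Delta_{\rm eff}\,r_0}{2E}\simeq\frac{400\ \mathrm{GeV}}E .$$
For maximal mixing, this exceeds the equal-flux value $1/2$ by 1% at 100 GeV and by 17% at 250 GeV.

## 5 Results at 1 AU

Propagation outside the Sun is unitary, so it maps admissible observables to admissible observables. Let $S$ now denote the collisionless evolution from the solar center to 1 AU, and let $P_{\alpha\beta}=|S_{\beta\alpha}|^2$. By Theorem 1, the yield of flavor $\beta$ is
$$Y_\beta\simeq\sum_\alpha P_{\alpha\beta}\,(\rho_{\rm eff})_{\alpha\alpha}+2\,\mathrm{Re}\left[S_{\beta\mu}S^*_{\beta\tau}\,(\rho_{\rm eff})_{\mu\tau}\right].\tag{7}$$
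The error is bounded by Eq. (5) after integration against any event weight between $0$ and $a(E)$.

Eq. (7) makes no adiabatic approximation and does not average over phases. At a fixed $\mu\tau$ block of $M^2$, all dependence on the remaining oscillation parameters is in $S$. Varying them requires one $3\times3$ Schrödinger equation per energy and no new transport calculation.

If the $\mu\tau$ block of $\rho_{\rm eff}$ is replaced by its average, then Eq. (7) becomes
$$Y_\mu\simeq P_{e\mu}(\rho_{\rm eff})_{ee}+(1-P_{e\mu})(\rho_{\rm eff})_{\mu\mu},$$
which is the form assumed in Ref. [9]. The terms that it omits are all contained in Eq. (6).

## 6 Results at an actual detector

We neglect absorption in the Earth. The time-averaged muon neutrino yield is then $Y_\mu=\mathrm{Tr}[O\rho(R)]$, where $O(y)$ is the average of $Q_\mu$ evolved back to the solar surface. Since $0\le O\le\mathbb 1$, Theorem 1 applies with the same error.

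Let $w_1\ge w_2\ge w_3$ be the eigenvalues of $O$, which sum to one, and put $w_4=0$. If the vacuum phases average out and Earth matter effects are negligible, then the $w_i$ are the numbers $|U_{\mu i}|^2$ in decreasing order.

We now allow an arbitrary Hamiltonian inside the Sun, with the collision term unchanged. This includes non-standard matter potentials, for which benchmark cases were simulated in Ref. [13]. Define $\Lambda_k^+$ for $k=1,2,3$ by the scalar equations
$$\partial_r\Lambda_k^+=(\mathcal N-\Gamma)\Lambda_k^++\max_t\left[t\,(\delta\Gamma+\mathcal T)\Lambda_1^++(k-t)\,\mathcal L\Lambda_1^+\right],\tag{8}$$
where $0\le t\le1$ for $k=1,2$ and $t=1$ for $k=3$. The initial value $\Lambda_k^+(0,y)$ is the sum of the $k$ largest $f_\alpha(y)$. Define $\Lambda_k^-$ in the same way, with the minimum over $t$ and the $k$ smallest $f_\alpha$.

Also, let $\mathrm{diag}(g_e,g_\mu,g_\tau)$ be the solution without oscillations, with the source reordered at each $y$ so that $g_\tau\ge g_\mu\ge g_e$ at $r=0$.

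**Theorem 3.** *For every bounded Hermitian $H(r,y)$ and almost every $y$,*
$$\sum_{k=1}^3(w_k-w_{k+1})\,\Lambda_k^-(R)\ \le\ Y_\mu\ \le\ \sum_{k=1}^3(w_k-w_{k+1})\,\Lambda_k^+(R).\tag{9}$$
*Suppose in addition that*
$$(\delta\Gamma+\mathcal T)\,g_\tau\ge\mathcal L g_\tau\quad\text{for all } r \text{ and } y.\tag{10}$$
*Then the upper bound equals $w_1g_\tau+w_2g_\mu+w_3g_e$ at $r=R$, and it cannot be improved.*

Condition (10) involves only the solution without oscillations. It holds automatically when the secondary $\nu_e$ and $\nu_\mu$ are neglected. Eq. (9) is valid whether or not the condition holds.

Let $\varphi_\alpha$ be the result of propagating $f_\alpha$ with $\mathcal N-\Gamma$ alone. The bracket in Eq. (8) is non-negative. For the $\tau^+\tau^-$ channel, where no reordering is needed, Theorem 3 therefore gives
$$\varphi_\mu+w_3(\varphi_\tau-\varphi_\mu)\ \le\ Y_\mu\ \le\ g_\mu+w_1(g_\tau-g_\mu),\tag{11}$$
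where the second inequality uses condition (10).

For the parameters of Ref. [1], we have $w=(0.50,\,0.35,\,0.15)$. The enhancement $Y_\mu/g_\mu$ is then at most $(1+g_\tau/g_\mu)/2$. A factor of four requires $g_\tau/g_\mu\ge7$, regardless of how the flavors evolve inside the Sun. Conversely, an enhancement is guaranteed wherever $w_3(\varphi_\tau-\varphi_\mu)$ exceeds the secondary yield $g_\mu-\varphi_\mu$.

For a tau-poor channel such as $b\bar b$, the upper bound in Eq. (9) is $\varphi_\mu-w_3(\varphi_\mu-\varphi_\tau)$ plus the contribution of the bracket in Eq. (8). The yield without oscillations is at least $\varphi_\mu$. A suppression is thus guaranteed wherever that contribution is smaller than $w_3(\varphi_\mu-\varphi_\tau)$.

## 7 Summary and conclusions

The opaque Sun can be replaced by a transparent one containing the effective source of Eq. (6). This replacement is the leading term of an expansion that converges uniformly in the WIMP mass, with a parameter below 0.02 for energies above 50 GeV. The channel-dependent enhancement and suppression found in Refs. [1, 2] are bounded by Eq. (9), at each energy and for every Hamiltonian.

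The results have three limitations. First, the error in Theorem 1 is normalized to the flux inside the Sun. For very heavy WIMPs, the relative error of the escaping flux must be read off from Eq. (5) or reduced by adding terms. Second, the collisionless matrix $S$ must still be computed. Third, we have not checked condition (10) for tabulated spectra, so the optimality statement is conditional when secondaries are included. All quoted numbers follow by hand from the stated inputs, and no simulation has been performed.

## Appendix A: Proof of Theorem 1

**Positivity and contraction.** The local terms of Eq. (1) generate maps of the form $X\mapsto GXG^\dagger$, and the three gain terms preserve positivity. Expanding in the gain terms shows that the propagator preserves positivity for any Hermitian $H$.

Take any $\lambda(r)\ge\sup_y\Gamma$. The local part of $\lambda+\mathcal C$ has trace-norm bound $\lambda-\Gamma+\delta\Gamma$. Since $a(E')\le a(E)E'/E$ for $E'\le E$, Eq. (2) shows that the gain terms add at most $\Gamma_{NC}+\Gamma_\tau$ in the weighted norm. Hence,
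$$\|(\lambda+\mathcal C)X\|_a\le\lambda\,\|X\|_a .\tag{12}$$
The Hamiltonian term preserves the norm, so the propagator is a contraction in $\|\cdot\|_a$. In particular, $\Phi$ is non-increasing.

**Decoupling.** Put $W=SS_0^\dagger$, $\omega=\Delta/(2E)$ and $x=V(r)/\omega$. We claim that
$$\|W-\mathbb 1\|\le\frac q{x-1}\qquad\text{for } x>1 .\tag{13}$$
The argument is the integration by parts familiar from adiabatic theory [14].

Write $H_0=\mathrm{diag}(v,h)$, where $h$ is the $\mu\tau$ block, and define
$$H_1=H-H_0=\begin{pmatrix}0&b^\dagger\\ b&0\end{pmatrix},\qquad K=\begin{pmatrix}0&c^\dagger\\-c&0\end{pmatrix},\qquad c=(v-h)^{-1}b .$$
Then $|b|=s\omega$ and $[H_0,K]=H_1$.

The eigenvalues of $h$ and the number $M^2_{ee}/(2E)$ lie in a common interval of length $\omega$. Thus, $\|(v-h)^{-1}\|\le1/(V-\omega)$ for both neutrinos and antineutrinos, at all radii up to $r$. With $\vartheta=s\omega/(V-\omega)$, it follows that $\|K\|\le\vartheta$ and $\|K'\|\le\vartheta'$, where primes denote radial derivatives.

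Direct differentiation gives
$$(S_0^\dagger S)'=-iS_0^\dagger H_1S=-(S_0^\dagger KS)'+S_0^\dagger(K'-iKH_1)S .$$
Integrating from the center, we obtain
$$\|W-\mathbb 1\|=\|S_0^\dagger S-\mathbb 1\|\le[\vartheta(r)+\vartheta(0)]+[\vartheta(r)-\vartheta(0)]+s\omega\int_0^r\vartheta\,dr_1 .$$
For $r_1\le r$, we have $\vartheta(r_1)\le\vartheta(r)V(r)/V(r_1)$. The right-hand side is therefore at most $\vartheta(r)(2+s\omega\ell)$. Since $\vartheta=s/(x-1)$ and $E\ge E_0$, this proves Eq. (13).

Let $d=\min\{1,\|W-\mathbb 1\|\}$. The function $x\min\{1,q/(x-1)\}$, read as $x$ for $x\le1$, rises to $1+q$ at $x=1+q$ and then decreases. Since $x\ge x_0$, we find for all $y$ that
$$E\,d(r,y)\le\frac{\Delta\,\xi(r)}{2V(r)} .\tag{14}$$

For a unit vector $\psi$, the matrix $W\psi\psi^\dagger W^\dagger-\psi\psi^\dagger$ has eigenvalues $0$ and $\pm\sqrt{1-|\psi^\dagger W\psi|^2}$. The square root is the distance from $W\psi$ to the span of $\psi$, so it is at most $d$. Hence, for $X\ge0$ and $0\le A\le\mathbb 1$,
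$$|\mathrm{Tr}\,A(WXW^\dagger-X)|\le d\,\mathrm{Tr}X,\qquad \|WXW^\dagger-X\|_1\le2d\,\mathrm{Tr}X .\tag{15}$$
The same holds with $W^\dagger$ in place of $W$. In particular, $\tilde Q=W^\dagger Q_\tau W$ satisfies $\|\tilde Q-Q_\tau\|\le d$.

**The collision term.** The matrix $\tilde\rho=W^\dagger\rho W$ has initial value $\rho_{\rm in}$ and obeys exactly
$$\partial_r\tilde\rho=-i[H_0,\tilde\rho]+\mathcal C\tilde\rho+\mathcal D\tilde\rho,\qquad \mathcal DX=W^\dagger\,\mathcal C(WXW^\dagger)\,W-\mathcal CX .$$
The flavor-blind loss $-\Gamma$ cancels in $\mathcal D$.

Consider an input $X\ge0$ at $y$, and from now on let primes denote quantities at the outgoing $y'$. The remaining contributions to $\mathcal DX$ are listed below. The second column follows from Eq. (15). It bounds the modulus of the trace against an admissible observable, divided by $\mathrm{Tr}X$.

| Contribution | Bound |
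|---|---|
| $\tfrac12\delta\Gamma\,\{\tilde Q-Q_\tau,X\}$ | $a\,\delta\Gamma\,d$ |
| $K_N\,[W'^\dagger(WXW^\dagger-X)W'+(W'^\dagger XW'-X)]$ | $a'K_N(d+d')$ |
| $K_T\,[\tilde Q'\,\mathrm{Tr}((\tilde Q-Q_\tau)X)+(\tilde Q'-Q_\tau)X_{\tau\tau}]$ | $a'K_T(d+d')$ |
| $K_L\,[(\mathbb 1-\tilde Q')\,\mathrm{Tr}((\tilde Q-Q_\tau)X)-(\tilde Q'-Q_\tau)X_{\tau\tau}]$ | $a'K_L(2d+d')$ |

In each row, the weighted trace norm is at most twice the stated bound.

We integrate over $y'$ and use Eq. (2). The terms containing $d$ sum to at most $a\Gamma d$. For the terms containing $d'$, we use $a'd'\le(a/E)\,E'd'$ and $\int(K_N+K_T+K_L)\,dy'\le(1+B)\Gamma$. By Eq. (14), the total is at most
$$a\,(2+B)\,\frac\Gamma E\,\frac{\Delta\,\xi}{2V}\le a\,\gamma .$$
Splitting a Hermitian $X$ into its positive and negative parts gives
$$|\langle A,\mathcal DX\rangle|\le\gamma\,\|X\|_a,\qquad \|\mathcal DX\|_a\le2\gamma\,\|X\|_a .\tag{16}$$

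**Conclusion.** Let $\tilde{\mathcal U}$ and $\mathcal U_0$ be the propagators of $\tilde\rho$ and $\rho_0$. Duhamel's formula reads
$$\tilde\rho(R)-\rho_0(R)=\int_0^R\tilde{\mathcal U}(R,r)\,\mathcal D(r)\,\rho_0(r)\,dr .$$
The propagator $\tilde{\mathcal U}$ is a positive contraction, so its adjoint preserves admissibility. Eq. (16) and the identity $W\rho_0(R)W^\dagger=S\rho_{\rm eff}S^\dagger$ now give Eq. (5).

Iterating Duhamel's formula gives the series. Its terms are $\tilde\rho_0=\rho_0$ and
$$\tilde\rho_{p+1}(r)=\int_0^r\mathcal U_0(r,r_1)\,\mathcal D(r_1)\,\tilde\rho_p(r_1)\,dr_1 ,$$
each conjugated by $W(R)$ at the surface. The remainder after $p$ terms contains $p$ ordered factors of $\mathcal D$. The outermost factor is bounded by $\gamma$ and each of the others by $2\gamma$. The ordered integral is therefore at most $2^{p-1}\varepsilon^p\,\Phi(0)/p!$. ∎

## Appendix B: Proof of Theorem 2

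We use uniformization [15]: write $\mathcal C=-\lambda+(\lambda+\mathcal C)$ and expand in the second term. The scalar $-\lambda$ gives the factor $e^{-\zeta}$. The term of order $N$ is an integral over collision radii $0<r_1<\dots<r_N<R$. By Eq. (12), its norm is at most $\Phi(0)\,\zeta^N/N!$. This proves convergence and the truncation bound.

On block-diagonal matrices, evolution with $H_0$ over a distance $t$ multiplies $\Pi_\eta X$ by $e^{-i\eta\Delta_{\rm eff}t/(2E)}$. Let $t_1=r_1$ and $t_k=r_k-r_{k-1}$. Three kinds of factors depend on these distances:

- The densities give $\prod_k e^{-j_kr_k/r_0}=\prod_k e^{-(j_k+\dots+j_N)t_k/r_0}$.
- The segment before collision $k$ gives $e^{-i\eta_{k-1}\Delta_{\rm eff}t_k/(2E(y_{k-1}))}$.
- The final segment, combined with the conjugation in Eq. (3), gives $e^{i\eta_N\Delta_{\rm eff}r_N/(2E(y_N))}$, where $r_N=\sum_kt_k$.

Their product is $\exp(-\sum_kz_kt_k)$. Its integral over $t_k\ge0$ with $\sum_kt_k\le R$ is the stated divided difference, by the Hermite–Genocchi formula. Since $\mathrm{Re}\,z_k>0$, the integral tends to $1/(z_1\cdots z_N)$ as $R\to\infty$.

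Finally, Eq. (12) gives $\|\mathcal CX\|_a\le2\lambda\|X\|_a$. Continuing the evolution beyond $R$ therefore changes $\rho_{\rm eff}$ by at most $2\Phi(0)\int_R^\infty\lambda\,dr$. ∎

## Appendix C: Proof of Theorem 3

The idea of comparing with a diagonal, ordered evolution comes from the theory of optimal cooling [16]. Here we adapt it to a cascade that couples different energies.

The right-hand side of Eq. (8) is Lipschitz in $L^1$, so its solution exists and is unique. Let $\Sigma_k(r,y)$ be the sum of the $k$ largest eigenvalues of $\rho$. By Ky Fan's principle [17], $\Sigma_k$ is the maximum of $\mathrm{Tr}(Z\rho)$ over rank-$k$ projectors $Z$. Thus, $\Sigma_k$ is absolutely continuous in $r$.

Fix a radius where both $\rho$ and $\Sigma_k$ are differentiable, and take a maximizing $Z$ that commutes with $\rho$ there. The non-negative function $\Sigma_k-\mathrm{Tr}(Z\rho)$ vanishes at this radius, so $\partial_r\Sigma_k=\mathrm{Tr}(Z\,\partial_r\rho)$. The Hamiltonian drops out because $\mathrm{Tr}(Z[H,\rho])=0$.

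Put $t=\mathrm{Tr}(ZQ_\tau)$, which lies in $[0,1]$ and equals one for $k=3$. We have
$$\tfrac12\mathrm{Tr}(Z\{Q_\tau,\rho\})\le t\,\Sigma_1,\qquad \mathrm{Tr}(Z\,\mathcal N\rho)\le\mathcal N\Sigma_k,\qquad \rho_{\tau\tau}\le\Sigma_1 .$$
Consequently,
$$\partial_r\Sigma_k\le(\mathcal N-\Gamma)\Sigma_k+\max_t\left[t\,(\delta\Gamma+\mathcal T)\Sigma_1+(k-t)\,\mathcal L\Sigma_1\right].$$

The excess $e_k=\max\{\Sigma_k-\Lambda_k^+,0\}$ vanishes at $r=0$ and obeys
$$\partial_re_k\le\mathcal Ne_k+(\delta\Gamma+\mathcal T+3\mathcal L)\,e_1 .$$
Summing over $k$, integrating over $y$ and applying Grönwall's inequality gives $e_k=0$. Hence, $\Sigma_k\le\Lambda_k^+$.

For the sum of the $k$ smallest eigenvalues, we take a minimizing projector instead. The three inequalities above then reverse, with the smallest eigenvalue in place of $\Sigma_1$. The same argument shows that this sum is at least $\Lambda_k^-$.

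The spectral decomposition of $O$ is $O=\sum_k(w_k-w_{k+1})Z_k$, where $Z_k$ is a rank-$k$ projector. Each $\mathrm{Tr}(Z_k\rho)$ lies between $\Lambda_k^-$ and $\Lambda_k^+$, which proves Eq. (9).

Under condition (10), the functions $g_\tau$, $g_\tau+g_\mu$ and $g_\tau+g_\mu+g_e$ solve Eq. (8), with the maximum attained at $t=1$. By uniqueness, they equal $\Lambda_1^+$, $\Lambda_2^+$ and $\Lambda_3^+$.

To approach the upper bound, let $H$ vanish except in two thin layers. The layer at the center reorders the source, and the layer at the surface rotates $\nu_\tau,\nu_\mu,\nu_e$ into the eigenvectors of $O$ with eigenvalues $w_1,w_2,w_3$. As the widths of the layers go to zero, interactions inside them vanish, and $Y_\mu\to w_1g_\tau+w_2g_\mu+w_3g_e$ in $L^1$. ∎
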